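\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp bounds on the excitation of arbitrary cavities through apertures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the mean power entering an overmoded enclosure through an aperture is studied without assuming that the enclosure is chaotic. Only the radiation admittance of the aperture and the uniform loss factor of the cavity are taken as known. The mean absorption matrix is shown to obey one determinant inequality, and this inequality describes all of its possible values. A closed form bound follows for any incident field and any number of aperture modes. It also holds for ensemble averages in the random coupling model. Under diffuse illumination, no cavity exceeds the power balance prediction by more than 1.14~dB. A sharp bound is also found for the power reaching an antenna inside the cavity. The results give shielding guarantees for enclosures whose shape is unknown.
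\end{abstract}

\section{Introduction}
\IEEEPARstart{H}{ow} much of an incident wave passes through an opening into an enclosure is an old question in electromagnetics \cite{Bethe,HM76}. For an overmoded enclosure, the answer at a single frequency depends on details that are rarely known, and one asks for an average. Gradoni, Antonsen, Anlage, and Ott \cite{GAAO} treated this problem by extending the random coupling model (RCM) \cite{Zheng} to apertures. They assumed that the cavity modes are random superpositions of plane waves, with frequencies drawn from the Gaussian orthogonal ensemble (GOE). In their simulations the mean power stays below that of the unbacked aperture. For one aperture mode, they found it to be a universal function of the detuning and the loss factor $\alpha$, which they evaluated numerically. Many enclosures are regular or only partly chaotic, and the model does not say how far these can depart from its prediction.

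In this paper, we remove both statistical assumptions. The frequencies of the cavity modes and their fields on the aperture are arbitrary, apart from their mean density and their consistency with the radiation admittance $G+iB$. We determine the complete set of values that the mean power, as a quadratic form in the excitation $I$, can take. In particular,
\begin{equation}\label{eq:plane}
\av{P_t}\le \frac12\, I^\dagger\left[\frac{G}{1-e^{-4\pi\alpha}}+BG^{-1}B\right]^{-1} I ,
\end{equation}
and the right side cannot be lowered.

We apply the result first to a resonant slit, where it gives an upper envelope for the universal curves of \cite{GAAO}. We then consider diffuse illumination of an aperture of any size. Here the power balance formula of Hill \emph{et al.} \cite{Hill}, which was derived for a well mixed interior field, turns out to be within a factor $1.2985$ of the worst case over all cavities.

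Earlier work falls into two groups. For Gaussian ensembles, exact results are known for the second moments of the scattering matrix \cite{VWZ}, for the one-port distribution with loss \cite{SSF}, and for the reflection eigenvalues with ideal coupling \cite{Grabsch}; see \cite{FS} for a recent review. These rest on the random matrix hypothesis. The second group consists of bounds. Warne \emph{et al.} \cite{Warne} bound slot penetration using maximum power transfer and limits on the quality factor. The theory of Bode and Fano \cite{Fano} and its multiport forms \cite{Nie,Han} bound integrals of the logarithm of the reflection, and our use of the Poisson--Jensen formula comes from there. Yu, Raman, and Fan \cite{Yu} bound weak absorption by counting modes. Closest to our work, Collin and Giteau \cite{CG} compute the mean absorption of a comb of identical resonances, coupled to one channel or to identical channels, and maximize it over the coupling. For one channel they obtain $1-e^{-4\pi\alpha}$. For an aperture the coupling is prescribed, and it differs from mode to mode. To our knowledge, the optimum over all spectra at prescribed coupling has not been given before, even for one mode.

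The results should be useful in shielding assessment, where a guarantee is needed for an enclosure whose contents are not specified, and in judging how much could be gained by designing a cavity to collect power.

Section~II sets out the model and states the general inequality. Section~III applies it to plane wave and diffuse illumination, and Sec.~IV adds an antenna with a load. The derivations are collected in the appendices.

\section{Coupling model for cavities of arbitrary shape}
We use the network description of \cite{HM76,GAAO}, with time dependence $\exp(-i\omega t)$. The tangential electric field in the aperture is expanded in $N$ basis modes with amplitudes $V$. The radiation admittance is $Y^{rad}=G+iB$, where $G$ and $B$ are real symmetric matrices and $G$ is positive definite. For a matrix $X$ we write $\re X=(X+X^\dagger)/2$ and $\im X=(X-X^\dagger)/2i$. Matrix inequalities refer to quadratic forms. If $I$ is the projection of the incident magnetic field on the basis, the amplitudes and the net power satisfy
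\begin{equation}\label{eq:net}
(Y^{cav}+Y^{rad})V=2I,\qquad P_t=\tfrac12 V^\dagger(\re Y^{cav})V .
\end{equation}
We introduce $a=G^{-1/2}I$, the detuning matrix $\Delta=G^{-1/2}BG^{-1/2}$, and the reflection matrix
\begin{equation}
S=1-2G^{1/2}(Y^{cav}+Y^{rad})^{-1}G^{1/2}.
\end{equation}
Then $G^{1/2}V=(1-S)a$, and
\begin{equation}
P_t=\re (V^\dagger I)-\tfrac12V^\dagger GV=\tfrac12\,a^\dagger(1-S^\dagger S)a .
\end{equation}
For the unbacked aperture, $Y^{cav}=Y^{rad}$ and $S=r$, where
\begin{equation}
\begin{gathered}
t=(1+i\Delta)^{-1},\qquad r=1-t,\\
T=1-r^\dagger r=t^\dagger t=(1+\Delta^2)^{-1}.
\end{gathered}
\end{equation}
These matrices commute. Their common real eigenvectors are the characteristic modes of the aperture \cite{HM85}, and we denote the eigenvalues by $\Delta_j$, $r_j$, and $T_j$.

In the RCM, $Y^{rad}$ is constant over the band of interest and
\begin{equation}\label{eq:rcm}
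\begin{gathered}
Y^{cav}=iB+G^{1/2}\,\xi(\K_0+i\alpha)\,G^{1/2},\\
\xi(z)=\frac{i}{\pi}\sum_n\frac{\Phi_n\Phi_n^\dagger}{z-\K_n}.
\end{gathered}
\end{equation}
Here $\K_0=(\omega-\omega_{ref})/\Delta\omega$, $\Delta\omega$ is the mean mode spacing, and $\alpha=\omega/(2Q\Delta\omega)$. The $\K_n$ are GOE eigenvalues and the $\Phi_n$ are Gaussian vectors.

We replace this statistical description by three deterministic assumptions. An overmoded cavity is represented by a family of cavities with mode spacing of order $\epsilon\to0$. Let $Y_\epsilon(z)$ be the admittance without loss at complex frequency $z$, and let $\Omega$ be a bounded open frequency interval.
\begin{enumerate}
\item[A1)] The admittance has a modal expansion
\begin{equation}\label{eq:modal}
Y_\epsilon(z)=i\sum_{\omega_n\in\Omega}\frac{c_nc_n^\dagger}{z-\omega_n}+F_\epsilon(z).
\end{equation}
The sum is finite and the vectors $c_n$ are arbitrary, possibly zero. The remainder is analytic with $\re F_\epsilon\ge0$ for $\im z>0$. It continues analytically across $\Omega$, where $\re F_\epsilon=0$.
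\item[A2)] The modes have a continuous mean density $\rho>0$. That is, $\epsilon\sum_n f(\omega_n)\to\int_\Omega f\rho\,d\omega$ for every bounded continuous $f$, so that $\Delta\omega=\epsilon/\rho$.
\item[A3)] For each $z$ with $\im z>0$, $Y_\epsilon(z)\to Y^{rad}(z)$, and $Y^{rad}$ is continuous up to $\Omega$.
\end{enumerate}
The first assumption is the form of the exact expansion in the appendix of \cite{GAAO}, and the second is Weyl's law. The third says that waves with a fixed damping rate do not return from walls that recede. It is the familiar statement that the frequency averaged response is the radiation response \cite{Hart}. Loss is uniform, as in \cite{GAAO}:
\begin{equation}
Y^{cav}(\omega)=Y_\epsilon(\omega+i\epsilon\kappa),\qquad \alpha=\kappa\rho(\omega).
\end{equation}
We do not assume reciprocity of the cavity. Both $Y^{rad}$ and $I$ may vary continuously with frequency, so $\Omega$ may contain aperture resonances.

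The matrix $1-S^\dagger S$ lies between $0$ and $1$. Every sequence $\epsilon\to0$ therefore has a subsequence along which
\begin{equation}\label{eq:mean}
\int_J(1-S^\dagger S)\,d\omega\to\int_J\A(\omega)\,d\omega
\end{equation}
for all intervals $J\subset\Omega$. We call any such limit $\A$ a mean absorption matrix, and we put $\av{P_t}=a^\dagger\A a/2$. A bound on $\av{P_t}$ for almost every $\omega$ then bounds the upper limit of $\int_JP_t\,d\omega$ for every closed band $J\subset\Omega$.

Our main result has two parts. In Appendix~A it is shown that, under A1)--A3), every mean absorption matrix satisfies $0\le\A<T$ and
\begin{equation}\label{eq:main}
\det(1+M)\le e^{4\pi\alpha},\qquad M=T(T-\A)^{-1}T-T,
\end{equation}
at almost every frequency. The relation between $\A$ and $M$ is one to one onto the matrices $M\ge0$. For $\A>0$ it reads
\begin{equation}
\A^{-1}=T^{-1}+M^{-1}.
\end{equation}
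Thus $T$ describes the aperture, $M$ describes the cavity, and the two combine in series.

In Appendix~B it is shown that there is no other constraint. Let $Y^{rad}$ and $\alpha>0$ be constant over $\Omega$, as in the RCM. Then every $\A$ with $0<\A<T$ that satisfies (\ref{eq:main}) is the mean absorption matrix of a cavity obeying A1)--A3). The singular solutions of (\ref{eq:main}) are limits of these. If $\A$ is diagonal in the characteristic modes, the cavity can be chosen reciprocal. Throughout, ``sharp'' refers to this class of admittances, with the same constant data. We do not address the realization of a given admittance by a particular wall geometry.

Inequality (\ref{eq:main}) also holds for the ensemble average of $1-S^\dagger S$ in the model (\ref{eq:rcm}). This is shown in Appendix~C for a class of random spectra that includes the GOE and the Poisson spectrum.

Two known limits are contained in these statements. The condition $\A<T$ says that no cavity raises the mean power above the unbacked value, as observed in \cite{GAAO}. Since $T\le1$, we also have $1+M\ge(1-\A)^{-1}$. Hence $\det(1-\A)\ge e^{-4\pi\alpha}$ and $\tr\A\le4\pi\alpha$, which is the mode counting limit \cite{Yu}.

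\section{Resonant and multimode apertures}
We first consider a fixed incident field, such as a plane wave. Because $M\ge0$, (\ref{eq:main}) implies $M\le E$, where $E=e^{4\pi\alpha}-1$. It follows that $T-\A\ge T(T+E)^{-1}T$, or
\begin{equation}\label{eq:matrixbound}
\A\le\left(\Delta^2+\chi^{-1}\right)^{-1},\qquad \chi=1-e^{-4\pi\alpha}.
\end{equation}
Inserting $a=G^{-1/2}I$ gives (\ref{eq:plane}). To see that the bound is sharp, take
\begin{equation}\label{eq:rankone}
M=E\,\frac{mm^\dagger}{|m|^2},\qquad m=\left(\Delta^2+\chi^{-1}\right)^{-1}a .
\end{equation}
This satisfies (\ref{eq:main}) with equality. It corresponds to $\A=mm^\dagger/[m^\dagger(\Delta^2+\chi^{-1})m]$, for which (\ref{eq:plane}) is an equality. The worst case thus differs from the unbacked aperture only in that the first $G$ in (\ref{eq:plane}) is divided by $\chi$.

When $a$ is a characteristic mode, reciprocal cavities approach the bound. When $a$ mixes several modes coherently, our extremal cavities are in general nonreciprocal. We have not found the exact reciprocal optimum in that case. Appendix~B shows that it is at least one quarter of (\ref{eq:plane}), for all $N$, $\alpha$, and $a$.

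For a narrow slit near an isolated resonance, one aperture mode is enough. With $P_A=|I|^2/(2G)$ and $\Delta_A=B/G$, the bound becomes
\begin{equation}\label{eq:slit}
\frac{\av{P_t}}{P_A}\le\frac{1}{\Delta_A^2+(1-e^{-4\pi\alpha})^{-1}} .
\end{equation}
At the aperture resonance and $\alpha=0.1$, for example, the bound of \cite{GAAO} is $P_t\le P_A$, while (\ref{eq:slit}) limits the mean to $0.716P_A$. For $\alpha=0.01$ the limit is $0.119P_A$. Equality holds for equally spaced and equally coupled modes, $\xi=i\cot\pi z$. The right side of (\ref{eq:slit}) is therefore the comb average of \cite[Eq.~(5)]{CG} in other variables, and (\ref{eq:slit}) shows that no other spectrum with the same coupling absorbs more. For $N=1$ the separate aperture and mode counting limits give only $\min(T,\chi)$, which can be larger by a factor approaching two.

Next we consider diffuse illumination. The vector $I$ is proportional to the far field that the basis modes radiate toward the source, and $G$ is the angular integral of the square of this field. The covariance of $I$ over directions and polarizations is then proportional to $G$, and we write it as $2P_0G$. This gives $\av{P_t}=P_0\tr\A$.

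In Appendix~A it is shown that the diagonal part of $\A$ in the characteristic modes also satisfies (\ref{eq:main}). Put $\gamma=4\pi\alpha$, and define $\gamma_j\ge0$ by $\A_{jj}^{-1}=T_j^{-1}+(e^{\gamma_j}-1)^{-1}$. Then $\sum_j\gamma_j\le\gamma$. By the second part of the main result, every such choice is approached by reciprocal cavities. Hence
\begin{equation}\label{eq:diffuse}
\sup\av{P_t}=P_0\max_{\sum\gamma_j=\gamma}\;\sum_{j=1}^N\frac{1}{\Delta_j^2+(1-e^{-\gamma_j})^{-1}} ,
\end{equation}
whether or not reciprocity is imposed.

In the power balance method \cite{Hill}, the power $P_0\Theta$ with $\Theta=\tr T$ enters the cavity. It is then divided between dissipation and reradiation in the ratio $\gamma:\Theta$, so that the net power is
\begin{equation}
P_{pb}=P_0\,\frac{\Theta\gamma}{\Theta+\gamma}.
\end{equation}
To compare this with (\ref{eq:diffuse}), define
\begin{equation}
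c_*=\max_{x>0}\,(1+x^{-1})(1-e^{-x})=1.2984\ldots
\end{equation}
The maximum occurs at the positive root $x_*\approx1.793$ of $e^x=1+x+x^2$. We have
\begin{equation}
(1-e^{-x})^{-1}\le1+x^{-1}\le c_*(1-e^{-x})^{-1}.
\end{equation}
Each term of (\ref{eq:diffuse}) therefore lies between $T_j\gamma_j/(T_j+\gamma_j)$ and $c_*$ times this quantity. The function $xy/(x+y)$ is concave and homogeneous. The sum of these quantities is thus at most $\Theta\gamma/(\Theta+\gamma)$, with equality when $\gamma_j\propto T_j$. We conclude that
\begin{equation}\label{eq:pb}
P_{pb}\le\sup\av{P_t}\le c_*P_{pb}.
\end{equation}
The constant $c_*$ is reached when all $T_j=1$ and $\gamma=Nx_*$.

A margin of $1.14$~dB added to the power balance estimate is therefore sufficient for every cavity satisfying A1)--A3), at every loss factor and for every aperture. The same margin applies to the mean stored energy $Q\av{P_t}/\omega$.

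\section{Cavity with an aperture and a loaded port}
We now place in the cavity a small antenna with radiation impedance $Z^{rad}=R^{rad}+iX^{rad}$, terminated by a load $Z_L$ with $R_L=\re Z_L>0$. Following \cite{GAAO}, a hybrid matrix $H$ maps $\phi=(V,I_p)$ to the aperture currents and the port voltage. We assume A1)--A3) for $H$, with limit $U=\diag(Y^{rad},Z^{rad})$ in A3). The block diagonal form neglects direct illumination of the antenna, as is done in \cite{GAAO}. The circuit equations are
\begin{equation}
(H+W)\phi=(2I,0),\qquad W=\diag(Y^{rad},Z_L),
\end{equation}
with $W$ continuous in frequency. We put $W_R=\re W$ and
\begin{equation}\label{eq:Sfull}
S=1-2W_R^{1/2}(H+W)^{-1}W_R^{1/2}.
\end{equation}
In terms of the aperture ($A$) and port ($P$) blocks of $S$, the net power through the aperture and the power in the load are
\begin{equation}
P_t=\tfrac12a^\dagger(1-S_{AA}^\dagger S_{AA})a,\qquad P_L=\tfrac12|S_{PA}a|^2 .
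\end{equation}
Their means are defined as in (\ref{eq:mean}).

The antenna enters only through its mismatch factor
\begin{equation}
T_L=\frac{4R_LR^{rad}}{|Z_L+Z^{rad}|^2}.
\end{equation}
In Appendix~A it is shown that, for $T_L<1$, (\ref{eq:main}) remains true with $4\pi\alpha$ replaced by
\begin{equation}\label{eq:Lambda}
\Lambda=4\pi\alpha-\ln(1-T_L).
\end{equation}
The argument leading to (\ref{eq:matrixbound}) then gives
\begin{equation}\label{eq:Ptport}
\av{P_t}\le\frac12I^\dagger\left[\frac{G}{1-(1-T_L)e^{-4\pi\alpha}}+BG^{-1}B\right]^{-1}I .
\end{equation}
For the load we find the smaller bound
\begin{equation}\label{eq:PL}
\av{P_L}\le\frac12I^\dagger\left[\frac{G}{T_L}+BG^{-1}B\right]^{-1}I .
\end{equation}
Both are sharp for $T_L<1$, as shown in Appendix~B. For $T_L=1$ they remain valid and reduce to the unbacked power.

Bound (\ref{eq:PL}) does not involve $\alpha$, because a short path may guide the power to the antenna with little loss. The high loss estimate in \cite{GAAO} is proportional to $1/\alpha$ and cannot be continued to small $\alpha$, whereas (\ref{eq:PL}) holds at all losses. For one aperture mode it reads
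\begin{equation}
\frac{\av{P_L}}{P_A}\le\frac{T\,T_L}{T+T_L-T\,T_L}.
\end{equation}
This is the transmission of two mismatches cascaded incoherently. Interference in the cavity between them cannot exceed it on average.

\section{Conclusion}
We have characterized the mean power entering an overmoded, uniformly lossy cavity through an aperture, using only the radiation admittance and the loss factor. The possible mean absorption matrices are those allowed by one determinant inequality. This gives sharp bounds for a plane wave and for a diffuse field, and the same method gives a sharp bound for the power in an internal load. For a diffuse field, power balance is within $1.14$~dB of the worst case. The exact optimum among reciprocal cavities under coherent multimode illumination remains open, and is determined here within a factor of four.

\appendices
\section{Derivation of the bounds}
We treat the cavity with the port. The case of Sec.~II follows by deleting the last row and column of each matrix and setting $T_L=0$.

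\subsection{Finitely many modes}
Suppose first that $W$ is constant and that
\begin{equation}
H(z)=iH_0+i\sum_n\frac{c_nc_n^\dagger}{z-\omega_n},
\end{equation}
where the sum is finite and $H_0$ is Hermitian. Put $\zeta=W_R^{-1/2}(H+i\im W)W_R^{-1/2}$. Then $S=(\zeta+1)^{-1}(\zeta-1)$ and $\zeta(\bar z)^\dagger=-\zeta(z)$. The matrix $S$ is rational, contractive for $\im z>0$, and unitary on the real axis.

Let $C$ be any $N\times N$ matrix, and let $C_1=\diag(1,0)$ and $C_2=\diag(-C,1)$ in block form. With $\Pi(z)=\prod_n(z-\omega_n)$, define
\begin{equation}
\begin{split}
p&=\Pi\det(\zeta+1),\\
f&=\Pi\det[(\zeta-1)C_1+(\zeta+1)C_2]=p\det(S_{AA}-C).
\end{split}
\end{equation}
Each mode contributes a residue of rank at most one to $\zeta$, so $p$ and $f$ are polynomials. Since $\re\zeta\ge0$ in the upper half plane, $p$ has no zeros there. The reflection property of $\zeta$ gives
\begin{equation}\label{eq:g}
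g(z):=\overline{f(\bar z)}=\pm\,p(z)\det[C_1^\dagger+C_2^\dagger S(z)] .
\end{equation}

Let $\av{\cdot}_\eta$ denote the average over real $x$ with the weight $\eta/\{\pi[(x-\omega_0)^2+\eta^2]\}$. For complex $s$,
\begin{equation}
\av{\ln|x-s|}_\eta=\ln\big|\omega_0-\re s+i(\eta+|\im s|)\big| .
\end{equation}
Factoring a polynomial $g$, we obtain for real $y$
\begin{equation}\label{eq:PJ}
\av{\ln|g(x+iy)|}_\eta\ge\ln|g(\omega_0+iy+i\eta)| ,
\end{equation}
with equality if $g$ has no zero above the line $\im z=y$.

Let $0\le\nu<\eta$ and $z_\pm=\omega_0+i(\eta\pm\nu)$. We use (\ref{eq:PJ}) for $|f(x+i\nu)|=|g(x-i\nu)|$, and the case of equality for $p(x+i\nu)$. This gives
\begin{equation}
\av{\ln|\det[S_{AA}(x+i\nu)-C]|}_\eta\ge\ln\left|\frac{g(z_-)}{p(z_+)}\right| .
\end{equation}
By (\ref{eq:g}) and the concavity of $\ln\det$ on positive matrices,
\begin{multline}\label{eq:finite}
\det\av{(S_{AA}-C)^\dagger(S_{AA}-C)}_\eta\\
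\ge\left|\frac{p(z_-)}{p(z_+)}\right|^2\left|\det[C_1^\dagger+C_2^\dagger S(z_-)]\right|^2 ,
\end{multline}
where $S$ on the left is evaluated at $x+i\nu$. Since $S$ is bounded and analytic, we also have $\av{S(x+i\nu)}_\eta=S(z_+)$.

\subsection{The overmoded limit}
Fix a subsequence in (\ref{eq:mean}), and let $\omega_0\in\Omega$ be a Lebesgue point of $\A$. Almost every frequency is such a point. In this subsection all limits are taken with $\epsilon\to0$ first and $\eta\to0$ second, and $\nu=\epsilon\kappa$.

By A1) and the representation theorem for matrix Herglotz functions \cite{GT}, there are a matrix $L\ge0$ and a nonnegative matrix measure $\mu$, supported outside $\Omega$, such that
\begin{equation}
\begin{split}
F_\epsilon'(z)&=-iL-i\int\frac{d\mu(s)}{(z-s)^2},\\
\re F_\epsilon(\omega_0+i)&=L+\int\frac{d\mu(s)}{(s-\omega_0)^2+1}.
\end{split}
\end{equation}
The second expression is at most $\re H_\epsilon(\omega_0+i)$, which is bounded by A3). Hence $F_\epsilon'$ is bounded near $\omega_0$, uniformly in $\epsilon$. We define
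\begin{equation}
\hat H(z)=H_\epsilon(z)-F_\epsilon(z)+F_\epsilon(\omega_0).
\end{equation}
This function has finitely many modes, and $\hat H-H_\epsilon=O(|z-\omega_0|)$ uniformly in $\epsilon$. We apply (\ref{eq:finite}) to $\hat H$ with the constant termination $W(\omega_0)$, and call the resulting scattering matrix $\hat S$. Three limits are needed.

First, analytic functions with nonnegative real part form a normal family, so the convergence in A3) is locally uniform. Therefore $\hat H(z_\pm)\to U(\omega_0)$ and
\begin{equation}
\hat S(z_\pm)\to\diag(r,r_P),\qquad |r_P|^2=1-T_L .
\end{equation}

Second, $\|(H+W)^{-1}\|\le\|W_R^{-1}\|$ whenever $\re H\ge0$. The matrix (\ref{eq:Sfull}) is thus uniformly continuous in $H$ and $W$. It follows that $\hat S(x+i\nu)$ differs from the true $S(x)$ by an amount that tends to zero with $|x-\omega_0|$ and $\epsilon$. Both matrices are contractions, and the weight outside a fixed neighborhood of $\omega_0$ is $O(\eta)$. Poisson averages converge at Lebesgue points, so
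\begin{equation}
\av{1-\hat S_{AA}^\dagger\hat S_{AA}}_\eta\to\A(\omega_0).
\end{equation}

Third, the factors $\det(\zeta+1)$ in $p(z_+)$ and $p(z_-)$ have the same nonzero limit, while
\begin{equation}
\ln\left|\frac{\Pi(z_+)}{\Pi(z_-)}\right|^2\le\sum_n\frac{4\eta\epsilon\kappa}{(\omega_n-\omega_0)^2+(\eta-\epsilon\kappa)^2}.
\end{equation}
By A2) the right side tends to $4\pi\kappa\rho(\omega_0)=4\pi\alpha$.

Put $\Sigma=T-\A$ and $D=r-C$. The matrix $\Sigma$ is the limit of the covariance of $\hat S_{AA}$, so $\Sigma\ge0$. For $T_L<1$, the limit of (\ref{eq:finite}) is
\begin{equation}\label{eq:family}
\det(\Sigma+D^\dagger D)\ge e^{-\Lambda}\,|\det(T+D^\dagger r)|^2
\end{equation}
for every matrix $D$, with $\Lambda$ given by (\ref{eq:Lambda}).

\subsection{Choice of the test matrix}
Taking $D=0$ in (\ref{eq:family}) shows that $\Sigma>0$. Next take $D=rT^{-1}\Sigma$. Since $1+M=T\Sigma^{-1}T+r^\dagger r$, we have
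\begin{equation}
\begin{split}
T+D^\dagger r&=\Sigma T^{-1}(1+M),\\
\Sigma+D^\dagger D&=\Sigma T^{-1}(1+M)T^{-1}\Sigma .
\end{split}
\end{equation}
Substitution in (\ref{eq:family}) gives $\det(1+M)\le e^\Lambda$. This proves (\ref{eq:main}) and its extension in Sec.~IV.

In the basis of characteristic modes, let $\Sigma_d$ be the diagonal part of $\Sigma$. By Hadamard's inequality, (\ref{eq:family}) remains true for diagonal $D$ when $\Sigma$ is replaced by $\Sigma_d$. The choice $D=rT^{-1}\Sigma_d$ is diagonal, so the diagonal part of $\A$ satisfies (\ref{eq:main}).

\subsection{Power in the load}
The function $|\hat S_{PA}(z)a|^2$ is bounded and subharmonic in the upper half plane. By the semigroup property of the Poisson kernel and unitarity on the real axis,
\begin{equation}
\av{|\hat S_{PA}(x+i\nu)a|^2}_\eta\le a^\dagger\av{1-\hat S_{AA}^\dagger(x)\hat S_{AA}(x)}_{\eta+\nu}a .
\end{equation}
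At a Lebesgue point of $\av{P_L}$, the left side tends to $2\av{P_L}$ by the argument above. To the matrix on the right we apply (\ref{eq:finite}) with zero shift and width $\eta+\nu$. Each of its limit points then satisfies (\ref{eq:family}) with $\alpha=0$. Hence it obeys (\ref{eq:matrixbound}) with $\chi=T_L$, which proves (\ref{eq:PL}).

\section{Cavities that attain the bounds}
\subsection{Delay line networks}
Take $\rho=1$ and $\epsilon=\Delta\omega$, and use (\ref{eq:rcm}) with
\begin{equation}\label{eq:w}
\xi=(1+w)(1-w)^{-1},\qquad w(z)=\sum_{j=1}^Ne^{i\tau_jz}\,u_jv_j^\dagger .
\end{equation}
Here $\tau_j>0$, and $\{u_j\}$ and $\{v_j\}$ are orthonormal bases. This is a set of $N$ delay lines placed behind the aperture.

The function $\xi$ is meromorphic, with $\re\xi\ge0$ above the real axis and $\re\xi=0$ on it, so A1) holds. Assumption A3) holds because $w(z/\epsilon)\to0$. For real $z$ the eigenphases of $w$ increase, and their sum increases at the rate $\sum_j\tau_j$. One mode occurs each time an eigenphase crosses a multiple of $2\pi$. As for quantum graphs \cite{KS}, an interval of length $\ell$ thus contains $\ell\sum_j\tau_j/2\pi+O(N)$ modes. Assumption A2) can therefore be met whenever $\sum_j\tau_j\le2\pi$. Any deficit is made up by modes with $\Phi_n=0$.

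We write $G^{1/2}V=y-h$ with $h=wy$, in the usual separation of prompt and delayed waves \cite{Mello}. Equation (\ref{eq:net}) becomes
\begin{equation}\label{eq:waves}
y=ta+rh,\qquad Sa=ra+th,
\end{equation}
and $2P_t=|y|^2-|h|^2$. Since $\|r\|<1$, iteration expresses $h$ as an absolutely convergent sum of terms $e^{i\lambda z}$ with $\lambda>0$. On the line $\im z=\alpha$ all the means below therefore exist, and $\av{h}=0$.

Let $0<\A<T$ be given, and define $\Gamma$ by $\A=t^\dagger\Gamma t$. Then $0<\Gamma<1$. Choose $v_j$ to be eigenvectors of $\Gamma$ and $u_j$ to be eigenvectors of $r^\dagger\Gamma r$, with eigenvalues $g_j$ and $g_j'$ in decreasing order. The $g_j'$ are also the eigenvalues of $\Gamma^{1/2}rr^\dagger\Gamma^{1/2}\le\|r\|^2\Gamma$, so $g_j'<g_j$. We may therefore choose $\tau_j>0$ such that
\begin{equation}\label{eq:q}
e^{-2\alpha\tau_j}=q_j:=\frac{1-g_j}{1-g_j'} .
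\end{equation}
On the line $\im z=\alpha$ this gives $w^\dagger(1-r^\dagger\Gamma r)w=1-\Gamma$, that is,
\begin{equation}
h^\dagger(1-r^\dagger\Gamma r)h=y^\dagger(1-\Gamma)y .
\end{equation}
We insert $y=ta+rh$ and average. The cross terms vanish, leaving
\begin{equation}
\av{|th|^2}=\av{h^\dagger(1-r^\dagger r)h}=a^\dagger t^\dagger(1-\Gamma)ta .
\end{equation}
Hence $\av{|Sa|^2}=|ra|^2+\av{|th|^2}=|a|^2-a^\dagger\A a$ for all $a$, and $\A$ is the mean absorption matrix.

It remains to count the modes. Using $M=t^\dagger\Gamma(1-\Gamma)^{-1}t$ and $tt^\dagger=1-rr^\dagger$, we find
\begin{equation}
\det(1+M)=\frac{\det(1-r^\dagger\Gamma r)}{\det(1-\Gamma)}=\prod_jq_j^{-1}.
\end{equation}
By (\ref{eq:q}), the condition $\sum_j\tau_j\le2\pi$ is exactly (\ref{eq:main}). If $\A$ is diagonal in the characteristic modes, we instead take $u_j=v_j$ to be these modes, with $g_j'=|r_j|^2g_j$. Then $\xi$ is symmetric and the cavity is reciprocal.

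\subsection{Network with the port}
Let $e_P$ be the unit vector of the port, and put $H=i\im U+(\re U)^{1/2}\xi(\re U)^{1/2}$. We replace the first term of $w$ in (\ref{eq:w}) by
\begin{equation}
e^{i\tau_1z/2}\left(e_Pv_1^\dagger+u_1e_P^\dagger\right).
\end{equation}
The mode density is unchanged. The load imposes $y_P=r_Lh_P$, where
\begin{equation}
r_L=\frac{Z_L+iX^{rad}-R^{rad}}{Z_L+Z^{rad}},\qquad |r_L|^2=1-T_L .
\end{equation}
The aperture thus sees (\ref{eq:w}) with its first term multiplied by $r_L$. The preceding calculation applies with $(1-T_L)e^{-2\alpha\tau_1}=q_1$, provided that $q_1<1-T_L$.

For $0<\alpha'\le\alpha$, choose $M>0$ with $\det(1+M)=e^{4\pi\alpha'}/(1-T_L)$. Let it approach the matrix (\ref{eq:rankone}) for $\chi=1-(1-T_L)e^{-4\pi\alpha'}$ and $E=\chi/(1-\chi)$. Then $q_j\to1$ for $j\ge2$ and $q_1\to(1-T_L)e^{-4\pi\alpha'}$, so the proviso is met. Also $\sum_j\tau_j=2\pi\alpha'/\alpha$. The choice $\alpha'=\alpha$ shows that (\ref{eq:Ptport}) is sharp. As $\alpha'\to0$, all delays vanish while the waves remain bounded. The power dissipated in the cavity then tends to zero, and $\av{P_L}$ approaches the right side of (\ref{eq:PL}).

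\subsection{Reciprocal cavities under coherent illumination}
We return to the case without a port and use the basis of characteristic modes. Write $r_j=|r_j|e^{i\theta_j}$. For a real unit vector $n$, let $v_1$ have components $n_je^{i\theta_j/2}$, complete it to an orthonormal basis, and set $u_j=\bar v_j$. Then $w$ is symmetric. Take $\tau_j=\delta$ for $j\ge2$ and $\tau_1=2\pi-(N-1)\delta$, with $\delta/\tau_1$ irrational.

Let $w_2$ be the sum of the terms $j\ge2$ in (\ref{eq:w}). From (\ref{eq:waves}), the component $y_1=v_1^\dagger y$ satisfies $y_1=s+\sigma e^{i\tau_1z}y_1$, where
\begin{equation}
s=v_1^\dagger(1-rw_2)^{-1}ta,\qquad \sigma=v_1^\dagger(1-rw_2)^{-1}ru_1 .
\end{equation}
Here $\sigma$ is the reflection coefficient of a passive network, so $|\sigma|\le1$. With $b_j=e^{-i\theta_j/2}(ta)_j$, the means are $\av{s}=\sum_jn_jb_j$ and $\av{\sigma}=\sum_jn_j^2|r_j|$.

Put $q=e^{-2\alpha\tau_1}$. The phases $\tau_1x$ and $\delta x$ are jointly equidistributed. Averaging over the first phase, and then using the convexity of $|s|^2/(1-q|\sigma|^2)$, we get
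\begin{equation}
2\av{P_t}\ge(1-q)\av{|y_1|^2}\ge\frac{(1-q)\,|\av{s}|^2}{1-q\av{\sigma}^2}.
\end{equation}
Now $1-\av{\sigma}^2\le2(1-\av{\sigma})\le2\sum_jn_j^2T_j$. As $\delta\to0$ we have $q^{-1}-1\to E$, and the limit of the last bound is at least
\begin{equation}
\frac{\left|\sum_jn_jb_j\right|^2}{2\sum_jn_j^2(1+T_j/E)} .
\end{equation}
Choose $n_j$ proportional to $\re b_j/(1+T_j/E)$ or to $\im b_j/(1+T_j/E)$. The better choice gives at least
\begin{equation}
\frac14\sum_j\frac{T_j|a_j|^2}{1+T_j/E}=\frac14\,a^\dagger\left(\Delta^2+\chi^{-1}\right)^{-1}a ,
\end{equation}
as claimed in Sec.~III.

\section{Ensemble averages}
Let the $\K_n$ in (\ref{eq:rcm}) form a stationary process of unit density, whose number variance in an interval of length $\ell$ is $O(1+\ell)$. This includes the Poisson process and the bulk limit of the GOE, for which the variance grows logarithmically \cite{Mehta}. Let the $\Phi_n$ be independent and identically distributed, independent of the spectrum, with finite fourth moments and with $\Phi_n\Phi_n^\dagger$ having unit mean.

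Define $X(s)$ as the sum of $\Phi_n\Phi_n^\dagger$ over $0<\K_n\le s$, minus $s$ times the unit matrix, with the usual change of sign of the sum for $s<0$. The mean of $\|X(s)\|^2$ is $O(1+|s|)$. Integration by parts, as in \cite{AW}, shows that the symmetric partial sums in (\ref{eq:rcm}) converge in the mean to
\begin{equation}
\xi(z)=1-\frac{i}{\pi}\int\frac{X(s)}{(z-s)^2}\,ds .
\end{equation}
This function satisfies A1). It is stationary in $\re z$, because adding a constant to $X$ does not change the integral.

For $\im z>0$ the mean of $\|\xi(z/\epsilon)-1\|$ is $O(\epsilon^{1/2})$. The variance of $\epsilon$ times the number of modes in a fixed frequency band is $O(\epsilon)$. Along $\epsilon=2^{-k}$ these errors are summable. Hence A2) and A3) hold almost surely, first for countably many intervals and points $z$, and then for all of them by monotonicity and normality.

The matrices $0\le\A\le T$ that satisfy (\ref{eq:family}) for every $D$ form a closed convex set $\mathcal{R}$, because $\det^{1/N}$ is concave. By Appendix~A, the distance from $\mathcal{R}$ of the average of $1-S^\dagger S$ over $\Omega$ tends to zero almost surely. By stationarity, the expectation of this band average is the ensemble mean at one frequency, independently of $\epsilon$. The distance to a convex set is a convex function, and here it is bounded. The ensemble mean therefore lies in $\mathcal{R}$ and satisfies (\ref{eq:main}).

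\end{document}
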